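\documentclass{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{rhp}{Riemann-Hilbert Problem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\db}{\bar\partial}
\newcommand{\I}{{\mathbb I}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\W}{{\bf W}}
\newcommand{\Q}{{\bf Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\title{Semiclassical Soliton Ensembles for Smooth Data: The Sharp Error of the WKB Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine the error made at $t=0$ when an even, bell-shaped initial
condition $A(x)$ for the focusing nonlinear Schr\"odinger equation is
replaced by its semiclassical soliton ensemble (SSE). Under a regularity
condition on the tails, and without analyticity, the error is an explicit
ripple plus a controlled remainder, locally uniformly in $x$. For the
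potentials treated by Miller, this improves the rate $\hbar^{1/7-\nu}$,
$x\neq0$, to the optimal rate $\hbar^2$, including $x=0$. For the Gaussian,
the exact order is $\hbar/\sqrt{\log(1/\hbar)}$. The proof is a $\db$
analysis of an entire matrix function and uses no special functions.
\end{abstract}
\maketitle

\section{Introduction}
Reflectionless inverse-scattering problems with many eigenvalues lead to
Riemann-Hilbert problems whose poles accumulate on a curve. The usual
treatment interpolates the residues analytically, trades the poles for
jumps, and applies the steepest-descent method \cite{DZ} with a local model
at each exceptional point. This requires analytic data. It also bounds the
error in the potential by the error of the least accurate local model,
which may be much larger.

We consider this issue for the focusing nonlinear Schr\"odinger equation
\[
i\hbar\psi_t+\tfrac12\hbar^2\psi_{xx}+|\psi|^2\psi=0,\qquad\psi(x,0)=A(x),
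\]
with $A$ even and bell-shaped. If the Zakharov-Shabat spectral data of $A$
are replaced by their reflectionless WKB approximation, one obtains a
sequence of $N$-soliton solutions, the SSE of Kamvissis, McLaughlin, and
Miller \cite{KMM}. Let $\psi_N(x)$ be its $N$th member at $t=0$. Following
the Lax-Levermore analysis in \cite{EJLM}, the relation between $\psi_N$ and
$A$ has been studied in several ways.
\begin{enumerate}
\item {\bf Analytic potentials.} Miller \cite{M} proved that
$|\psi_N(x)-A(x)|\le K_x\hbar^{1/7-\nu}$ for $x\ne0$ and $\nu>0$. The proof
uses that the eigenvalue density $\rho$ defined below is analytic and
positive up to the origin. This does not follow from rapid decay, and it
fails for the Gaussian. We know of no later improvement for this class.
\item {\bf Semicircular potentials.} Buckingham, Jenkins, and Miller
\cite{BJM} proved initial accuracy, away from the maximum point, for
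compactly supported potentials that are analytic inside their support and
vanish like square roots. These need not be even, and they lie outside the
class considered here.
\item {\bf The direct problem.} WKB asymptotics of the spectral data were
justified by Fujii\'e and Kamvissis \cite{FK} and, without analyticity, by
Hatzizisis and Kamvissis \cite{HK}. Those results concern the spectral data
rather than the reconstructed potential.
\item {\bf The Gaussian.} For $A=e^{-x^2}$, the computations of Lee, Lyng,
and Vankova \cite{LLV,LL} show an oscillatory error that appears to be of
order $\hbar$.
\end{enumerate}

To state our results, put $A_0:=A(0)$ and
\[
\Phi(\xi):=\int_{\mathbb R}\big(A(x)^2-\xi^2\big)_+^{1/2}dx,\qquad
\rho(\xi):=-\Phi'(\xi)/\pi .
\]
The semiclassical parameter and the WKB eigenvalues $i\kappa_k$ are given by
\[
\hbar=\hbar_N:=\frac{\Phi(0)}{\pi N},\qquad
\Phi(\kappa_k)=\pi\hbar(k+\tfrac12),\quad k=0,\dots,N-1 .
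\]
We make two assumptions.
\begin{itemize}
\item[(A1)] $A\not\equiv0$ is even, continuous, nonnegative, and integrable.
The set $\{A>0\}$ is an interval, possibly $\mathbb R$. On it $A$ is
$C^\infty$, $A'(x)<0$ for $x>0$, and $A''(0)<0$.
\item[(A2)] For some $\alpha\in[1,2)$, some $c,C>0$, and all
$0<\xi\le A_0$,
\[
\rho(\xi)\ge c\,\xi^{\alpha-1},\qquad
|\xi^k\rho^{(k)}(\xi)|\le C\rho(\xi),\quad 1\le k\le5 .
\]
\end{itemize}
Condition (A2) restricts only the tails. It admits exponential, Gaussian,
and algebraic decay (see \S\ref{sec:sse}).

\begin{theorem}\label{thm:main}
Assume {\rm(A1)} and {\rm(A2)}, and set
\[
\omega_N:=2\sum_{k=0}^{N-1}(-1)^k\kappa_k-A_0 .
\]
Then $\omega_N=O(\hbar^{1/\alpha})$. For each $X>0$ with $A(X)>0$ there is a
constant $K_X$ such that for all $N$ and all $|x|\le X$,
\begin{equation}\label{eq:main}
\left|\psi_N(x)-A(x)-\omega_N\cos\Big(\frac2\hbar\int_0^xA(y)\,dy\Big)\right|
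\le K_X\,\hbar^{3/\alpha-1}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:rates}
Assume {\rm(A1)}.
\begin{enumerate}
\item[(i)] Suppose that $\rho$ is smooth and positive on $[0,A_0]$, as it is
in \cite{M}. Then $\psi_N-A=O(\hbar^2)$ uniformly on compact subsets of
$\{A>0\}$, and
\begin{equation}\label{eq:two}
\psi_N(0)-A_0=\omega_N=\frac{\hbar^2}8\left[\frac{\rho'(A_0)}{\rho(A_0)^3}
-(-1)^N\frac{\rho'(0)}{\rho(0)^3}\right]+O(\hbar^3).
\end{equation}
The exponent $2$ cannot be improved, even for analytic $A$ and $\rho$.
\item[(ii)] If $A=e^{-x^2}$, then locally uniformly in $x$ and for all
$\nu>0$,
\[
\psi_N(x)=e^{-x^2}+\omega_N\cos(N\pi\,{\rm erf}\,x)+O(N^{-2+\nu}),\qquad
\omega_N\sim\frac{(-1)^{N-1}\,2G}{\pi^{3/2}N\sqrt{\log N}},
\]
where $G$ is Catalan's constant.
\item[(iii)] If {\rm(A2)} holds and $A>0$ everywhere, then
$\psi_N\to A$ uniformly on $\mathbb R$.
\end{enumerate}
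\end{theorem}

The proof uses evenness to remove all the poles exactly, leaving an entire
matrix. We approximate it by the $\db$ method of McLaughlin and Miller
\cite{MM}. Near the origin we use a nonanalytic version of the two
interpolants of \cite{M}. On the rest of the spectrum we use exact solutions
of a Schr\"odinger equation, with the spectral parameter shifted by
$O(\hbar^2)$ so that its eigenvalues fall exactly on the $\kappa_k$. This
second model covers the turning point and the end of the spectrum together,
so $x=0$ is not a special case. The errors of order $\hbar$ turn out to be
off-diagonal, while the potential is read from the diagonal.

\section{Description of the Ensemble}\label{sec:sse}
We use the spectral variable $z=\xi+i\eta$, related to the usual one by
$\lambda=iz$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$. Set
\[
c_k:=(-1)^ke^{-2\kappa_kx/\hbar}\,
\frac{\prod_n(\kappa_k+\kappa_n)}{\prod_{n\ne k}(\kappa_k-\kappa_n)}>0 .
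\]
\begin{rhp}[The ensemble at $t=0$]\label{rhp}
Find a $2\times2$ matrix ${\bf m}(z)$ with the following properties.
\begin{enumerate}
\item {\bf Rationality:} ${\bf m}$ is rational, with at most simple poles at
the points $\pm\kappa_k$, and
\[
\mathop{\rm Res}_{\kappa_k}{\bf m}=\lim_{z\to\kappa_k}{\bf m}
\begin{bmatrix}0&0\\-c_k&0\end{bmatrix},\qquad
\mathop{\rm Res}_{-\kappa_k}{\bf m}=\lim_{z\to-\kappa_k}{\bf m}
\begin{bmatrix}0&-c_k\\0&0\end{bmatrix}.
\]
\item {\bf Normalization:} ${\bf m}(z)\to\I$ as $z\to\infty$.
\end{enumerate}
\end{rhp}
This is the problem of \cite[\S2]{M} with $t=0$, $J=1$, and
$\gamma_k=(-1)^{k+1}$. Like every focusing $N$-soliton problem, it has a
unique solution \cite{KMM}. Uniqueness gives
${\bf m}(-z)=\sigma_2{\bf m}(z)\sigma_2$, so the potential is
\begin{equation}\label{eq:recover}
\psi_N(x)=-2\lim_{z\to\infty}zm_{12}(z)=-2\lim_{z\to\infty}zm_{21}(z).
\end{equation}

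Under (A1), $\rho$ is smooth and positive on $(0,A_0]$. Indeed, in the Morse
coordinate $y=\sgn(x)(A_0^2-A^2)^{1/2}$ we have $dx=j(y)\,dy$ with $j$
smooth, even, and positive, and
$\Phi=e\int_{-1}^1j(s\sqrt e)\sqrt{1-s^2}\,ds$ with $e=A_0^2-\xi^2$.
The next lemma allows (A2) to be checked directly from $A$.

\begin{lemma}\label{lem:tails}
Let $\ell(a)$ be the value of $A/|A'|$ where $A=a$. Then {\rm(A2)} holds if,
for small $a$, $\ell(a)\ge ca^{\alpha-1}$ and
$|(a\partial_a)^k\ell|\le C\ell$ for $1\le k\le5$.
\end{lemma}
{\em Proof:} Changing variables in the integral for $\rho$ gives
\begin{equation}\label{eq:mellin}
\rho(\xi)=\frac2\pi\int_1^{A_0/\xi}\frac{\ell(\xi s)\,ds}{s\sqrt{s^2-1}} .
\end{equation}
The range $1\le s\le2$ gives the lower bound. Split $\ell$ by a smooth cutoff
equal to one near $a=0$. On the part supported near $0$, the operator
$\xi\partial_\xi$ passes under the integral as $a\partial_a$. The other part
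contributes $\xi$ times a function smooth at $0$, and $\xi\le C\rho$. $\Box$

\medskip
For example, we may take $\alpha=1$ for the tails $|x|^{-\gamma}$ with
$\gamma>1$ and $e^{-|x|^\gamma}$ with $0<\gamma\le1$. Any $\alpha\in(1,2)$
serves for $e^{-|x|^\gamma}$ with $\gamma>1$.

\section{Reduction to an Entire Matrix}
Label the $2N$ {\em nodes} $\pm\kappa_k$ as $z_0>z_1>\dots>z_{2N-1}$, and set
\[
D_0:=\prod_{j\ \rm even}(z-z_j),\qquad D_1:=\prod_{j\ \rm odd}(z-z_j),\qquad
D:=D_0D_1,\qquad\mu:=D_0/D_1 .
\]
By interlacing, $\Im\mu$ has the sign of $\eta$. Powers and logarithms of
$\mu$ are principal. The matrix
\[
{\bf P}:={\bf m}\,\diag\Big(\prod_k(z-\kappa_k),\prod_k(z+\kappa_k)\Big)
\]
is a polynomial with leading term $z^N\I$. Inserting the value of $c_k$, we
find that the residue conditions say
\begin{equation}\label{eq:node}
P_{i1}(z_j)=(-1)^{j+1}e^{-2z_jx/\hbar}P_{i2}(z_j),\qquad
i=1,2,\quad 0\le j<2N .
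\end{equation}
With ${\bf H}:=(\sigma_1+\sigma_3)/\sqrt2$, define
\[
\Z(z):={\bf H}\,{\bf P}(z)\,e^{zx\sigma_3/\hbar}\,{\bf H}\,\diag(D_0,D_1)^{-1}.
\]

\begin{proposition}\label{prop:Z}
The matrix $\Z$ is entire, and as $z\to\infty$,
\[
\Z\,\mu^{\sigma_3/2}e^{-zx\sigma_1/\hbar}=\I+\Z_1/z+O(z^{-2}),\qquad
\psi_N(x)=-\tr(\sigma_3\Z_1).
\]
Moreover $\psi_N(0)=A_0+\omega_N$.
\end{proposition}
{\em Proof:} By (\ref{eq:node}), the sum of the columns of
${\bf P}e^{zx\sigma_3/\hbar}$ vanishes at the even nodes, and their
difference vanishes at the odd nodes. So $\Z$ is entire. Since
${\bf H}^2=\I$ and ${\bf H}\sigma_3{\bf H}=\sigma_1$, the matrix being
expanded is ${\bf HPH}/\sqrt D$, and (\ref{eq:recover}) gives the formula for
$\psi_N$. At $x=0$, Liouville's theorem gives $\Z=\I$. Hence
$\Z_1=-\frac12\sum_j(-1)^jz_j\,\sigma_3$ and
$\psi_N(0)=2\sum_k(-1)^k\kappa_k$. $\Box$

\section{The Outer Model}
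From now on $X$ is fixed, $|x|\le X$, and $N$ is large. Constants depend only
on $A$ and $X$. Let
\[
R(x,z):=(z^2-A(x)^2)^{1/2},\qquad
b(x,z):=\Big(\frac{z-A(x)}{z+A(x)}\Big)^{1/4},\qquad
S(x,z):=\frac1\hbar\int_0^xR(y,z)\,dy ,
\]
where $R\sim z$ and $b\to1$ at infinity, and both are cut along
$[-A(x),A(x)]$. The outer model is
\[
\Z_{\rm out}:=b^{\sigma_3}e^{S\sigma_1}\mu^{-\sigma_3/2}.
\]
It is analytic off $[-A_0,A_0]$ and satisfies
$\Z_{\rm out}(-z)=\sigma_2\Z_{\rm out}(z)\sigma_2$. At infinity,
\begin{equation}\label{eq:outinf}
\Z_{\rm out}\,\mu^{\sigma_3/2}e^{-zx\sigma_1/\hbar}
=\I+\Z_{{\rm out},1}/z+O(z^{-2}),\qquad-\tr(\sigma_3\Z_{{\rm out},1})=A(x).
\end{equation}

We measure the failure of an invertible matrix ${\bf M}$ to be analytic by
$\W[{\bf M}]:=(\db{\bf M}){\bf M}^{-1}$. We write ${\bf M}=O^\sharp(\phi)$ if
\[
|M_{11}|+|M_{22}|\le C\hbar^2\phi,\qquad|M_{12}|+|M_{21}|\le C\hbar\phi .
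\]
Note that $O^\sharp(\phi_1)O^\sharp(\phi_2)=O^\sharp(\phi_1\phi_2)$ and
$(\I+O^\sharp(1))^{-1}=\I+O^\sharp(1)$.

\section{Local Analysis}
\subsection{The neighborhood of $z=0$.}
Define
\[
{\bf T}:=b(x,z)^{\sigma_3}e^{S\sigma_1}b(0,z)^{-\sigma_3},\qquad
\Q:={\bf T}\sigma_3{\bf T}^{-1}=
\begin{bmatrix}\cosh2S&-b^2\sinh2S\\b^{-2}\sinh2S&-\cosh2S\end{bmatrix}.
\]
Across $(-A(X),A(X))$ we have $b_+=ib_-$ and $S_+=-S_-$. So ${\bf T}$ and
$\Q$ are analytic in the strip $|\xi|<A(X)$. In the upper half of the disk
$|z|\le A(X)/2$, the function $\hbar S=i\int_0^x\sqrt{A^2-z^2}\,dy$ is
analytic in $z^2$ and imaginary for real $z^2$. The lower half is similar.
Writing $\Q_0:=\Q|_{z=0}$, we therefore have in this disk
\begin{equation}\label{eq:Q}
|\Q|\le Ce^{C_1|\xi\eta|/\hbar},\qquad
|\Q-\Q_0|\le C\big(|z|+|z|^2/\hbar\big)e^{C_1|\xi\eta|/\hbar},\qquad
\tr(\sigma_3\Q_0)=2\cos\Big(\frac2\hbar\int_0^xA\,dy\Big).
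\end{equation}
Since $\alpha<2$, we can fix $\delta\in(0,\frac18)$ such that
$12\delta\le A(X)$ and
\begin{equation}\label{eq:delta}
C_1\xi\le\rho(\xi)\quad\text{for }0<\xi\le4\delta .
\end{equation}

Now $\Z_{\rm out}={\bf T}e^{-L\sigma_3/2}$, where
\[
L(z):=\log\mu(z)-2\log b(0,z)=\int_{-A_0}^{A_0}\frac{\varsigma(s)\,ds}{z-s},
\qquad\varsigma(s):=\tfrac12\sgn\cos\big(\Phi(|s|)/\hbar\big).
\]
The integral formula follows by computing the boundary values of $\Im L$.
We will cancel the jump of $L$ by a function concentrated near the real axis.

In the sector $0<\xi\le4\delta$, $0\le\eta\le\theta\xi$, put
\[
\tilde\Phi:=\sum_{k=0}^5\Phi^{(k)}(\xi)\frac{(i\eta)^k}{k!},\qquad
r:=-ie^{-i\tilde\Phi/\hbar},\qquad\Lambda:=\log\frac{1+r}{1-r},\qquad
v:=\frac{\rho(\xi)\eta}{\hbar}.
\]
By (A2), we can fix $\theta\in(0,1)$ so small that
\begin{equation}\label{eq:r}
|r|\le e^{-3v},\qquad|\db\tilde\Phi|\le C\rho(\xi)(\eta/\xi)^5 .
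\end{equation}
On the real axis $|r|=1$ and $\Im r=-\cos(\Phi/\hbar)$, so
$\Im\Lambda=-\pi\varsigma$ there. Extend $\Lambda$ to the other three
quadrants by $\Lambda(\bar z)=\overline{\Lambda(z)}$ and
$\Lambda(-z)=-\Lambda(z)$. Then $\Lambda$ has the same jump
$-2\pi i\varsigma$ as $L$.

Let $\chi$ be a smooth even cutoff, with $0\le\chi\le1$, equal to $1$ on
$[-\frac12,\frac12]$ and supported in $(-1,1)$. Put
\[
\epsilon:=\hbar^{1/\alpha},\qquad\text{so that}\qquad
\hbar\le\epsilon\quad\text{and}\quad\epsilon^2/\hbar\to0 .
\]
In the strip $|\xi|<4\delta$ define
\[
\tilde L:=\chi\Big(\frac{|z|}{4\epsilon}\Big)
\int\frac{\chi(s/\epsilon)\varsigma(s)}{z-s}\,ds
+\Big(1-\chi\Big(\frac\xi\epsilon\Big)\Big)
\chi\Big(\frac\eta{\theta\xi}\Big)\Lambda,\qquad
\Z_{\rm band}:={\bf T}e^{-(L-\tilde L)\sigma_3/2}.
\]
The function $\tilde L$ is odd and independent of $x$. It vanishes for
$|\eta|\ge4\delta$, so its support lies in the disk where (\ref{eq:Q}) holds.

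\begin{lemma}\label{lem:u}
In the strip, $L-\tilde L\in W^{1,3}_{\rm loc}$, and $u:=\db(L-\tilde L)$
satisfies
\[
|u(z)|\,e^{C_1|\xi\eta|/\hbar}\le\frac C\epsilon\,\Theta(z/\epsilon),\qquad
\Theta(s):=(1+|s|)^{-5}+|\Im s|^{-1/4}{\bf 1}_{\{|s|\le4\}} .
\]
\end{lemma}
{\em Proof:} The functions $L$ and $\tilde L$ have equal jumps and at worst
logarithmic singularities at the nodes. So the distribution $u$ has no part
on the real axis, and it equals $-\db\tilde L$ computed off that axis.

The first term of $\tilde L$ contributes $O(1/\epsilon)$ on
$2\epsilon\le|z|\le4\epsilon$, where $|\xi\eta|/\hbar$ is bounded.

For the second term it suffices to consider $\xi\ge\epsilon/2$ and
$0<\eta\le\theta\xi$. Put $h:=\hbar/(\xi\rho(\xi))$. Then $\eta/\xi=vh$, and
$h\le C\epsilon/\xi$ by (A2). Also $e^{C_1\xi\eta/\hbar}\le e^v$ by
(\ref{eq:delta}), and $|\Lambda|\le Cv^{-1/4}e^{-2v}$ by (\ref{eq:r}). We
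estimate the three terms of the product rule, each multiplied by $e^v$.
\begin{itemize}
\item When $\db$ falls on $\chi(\xi/\epsilon)$, we have $\xi\le\epsilon$ and
$v\ge c\eta/\epsilon$. The term is $O(\epsilon^{-1}(\epsilon/\eta)^{1/4})$.
\item When $\db$ falls on $\chi(\eta/\theta\xi)$, $v$ is comparable to $1/h$.
The term is $O(\xi^{-1}v^{-1/4}e^{-v})=O(h^4/\xi)$.
\item Since $\db\Lambda=-2i\hbar^{-1}r(1-r^2)^{-1}\db\tilde\Phi$, the
remaining term is at most $C\xi^{-1}h^4v^5e^{-2v}/(1-e^{-6v})=O(h^4/\xi)$.
\end{itemize}
As $h^4/\xi\le C\epsilon^4/\xi^5$, the bound follows. In particular
$u\in L^3$, and ellipticity of $\db$ gives the stated regularity. $\Box$

\begin{proposition}\label{prop:band}
The matrix $\Z_{\rm band}$ is continuous, and
$\W[\Z_{\rm band}]=-\frac12u\Q$. For $\delta\le|\xi|<4\delta$,
\[
\W[\Z_{\rm band}]=O(\hbar^2),\qquad
\Z_{\rm out}\Z_{\rm band}^{-1}=\I+O(\hbar^2\eta^{-2}).
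\]
\end{proposition}
{\em Proof:} The first assertions follow from Lemma~\ref{lem:u},
(\ref{eq:Q}), and $\epsilon^4\le\hbar^2$. For the last one, write
$\Z_{\rm out}\Z_{\rm band}^{-1}=\cosh(\tilde L/2)\I-\sinh(\tilde L/2)\Q$.
In the first quadrant, (\ref{eq:r}) gives
$e^{|\tilde L|}-1\le2/(e^{3v}-1)$, while $|\Q|\le Ce^v$ on the support of
$\tilde L$. So the deviation from $\I$ is $O(v^{-2})$, and
$v\ge c\eta/\hbar$. The other quadrants follow by symmetry. $\Box$

\subsection{The rest of the spectrum.}
We next build a model on the rectangle
\[
\mathcal V:=\{\delta<\xi<A_0+3,\ |\eta|<3\}.
\]
In this subsection we multiply $A$ by an even cutoff with values in $[0,1]$,
equal to one where $A\ge\delta/4$, so that $A\in C_0^\infty$. This changes
neither $A$ on $[-X,X]$ nor $\Phi$ on $[\delta/4,A_0]$. The letter $p$
denotes an absolute positive integer that may increase from line to line.

For $\Re\zeta>0$, consider the equation
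\begin{equation}\label{eq:schr}
\hbar^2U''=(\zeta^2-A^2)U .
\end{equation}
Let $U$ be the solution that decays as $x\to+\infty$, and put
\[
w:=-\hbar U'/U,\qquad n(x):=\tfrac12\big(w(x)+w(-x)\big),\qquad
d(x):=\tfrac12\big(w(-x)-w(x)\big).
\]
\begin{lemma}\label{lem:weyl}
Let $\zeta$ range over a bounded subset of $\Re\zeta\ge\delta/2$, with
$\eta=\Im\zeta\ne0$. Then $\Im n$ has the sign of $\eta$, and uniformly in
$x$,
\[
|n-R(x,\zeta)|\le C\hbar^2|\eta|^{-p},\qquad|d|\le C\hbar|\eta|^{-p},\qquad
|n|+|n|^{-1}\le C|\eta|^{-p}.
\]
\end{lemma}
{\em Proof:} Take $\eta>0$. Multiplying (\ref{eq:schr}) by $\bar U$ and
integrating shows that $U$ has no zeros and that
\begin{equation}\label{eq:weyl}
\Im(\zeta^2)\int_x^\infty|U|^2\,dy=\hbar\,\Im w(x)\,|U(x)|^2 .
\end{equation}
We have $|R|\ge c\eta^{1/2}$ and $\Re R\ge c\eta$. The function
$\tilde U:=R^{-1/2}\exp(-\hbar^{-1}\int_0^xR)$ satisfies
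\[
\hbar^2\tilde U''=(R^2+\hbar^2\beta)\tilde U,\qquad
\beta:=R^{1/2}(R^{-1/2})''=O(\eta^{-2}),\qquad
\int_x^\infty|\tilde U|^2\,dy\le C\hbar\eta^{-3/2}|\tilde U(x)|^2 .
\]
Let $\tilde w:=-\hbar\tilde U'/\tilde U=R+\hbar R'/(2R)$, which is
$O(\eta^{-1})$. Integrating the derivative of the Wronskian of $U$ and
$\tilde U$ gives
\[
(\tilde w-w)U\tilde U\big|_x=\hbar\int_x^\infty\beta U\tilde U\,dy .
\]
By Cauchy-Schwarz and (\ref{eq:weyl}),
$|w-\tilde w|\le C\hbar^2\eta^{-4}|w|^{1/2}$. Hence $|w|\le C\eta^{-8}$ and
$|w-\tilde w|\le C\hbar^2\eta^{-8}$. The even part of $\tilde w$ is $R$ and
its odd part is $O(\hbar/\eta)$. This proves all the upper bounds on $n-R$,
$d$, and $n$.

In the variable $x/\hbar$, equation (\ref{eq:schr}) has bounded coefficients.
So $|U|\ge|U(x)|/2$ on an interval of length $c\hbar/(1+|w(x)|)$ to the right
of $x$. Now (\ref{eq:weyl}) gives $\Im w\ge c\eta^9$, and the same bound
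holds for $\Im n$. $\Box$

\medskip
The odd part of the Riccati equation $\hbar w'=w^2-R^2$ is $\hbar n'=-2nd$.
It follows that $n^{-1/2}e^{\pm\Sigma}$ solve (\ref{eq:schr}), where
$\Sigma:=\hbar^{-1}\int_0^xn\,dy$. Let ${\bf F}(x,\zeta)$ be the fundamental
matrix for the vector $(\hbar U',U)^T$ with ${\bf F}(0,\zeta)=\I$. It is
entire in $\zeta$, and
\begin{equation}\label{eq:Y}
{\bf Y}(\zeta):={\bf F}(x,\zeta)\,w(0,\zeta)^{\sigma_3/2}
={\bf N}e^{\Sigma\sigma_1},\qquad
{\bf N}:=\begin{bmatrix}n^{1/2}&dn^{-1/2}\\0&n^{-1/2}\end{bmatrix}.
\end{equation}
By Lemma~\ref{lem:weyl} and Cauchy's estimates in $\zeta$, we have
$(\partial_\zeta{\bf N}){\bf N}^{-1}=O(|\eta|^{-p})$ and
$\partial_\zeta\Sigma=O(\hbar^{-1}|\eta|^{-p})$. The matrix
${\bf N}\sigma_1{\bf N}^{-1}$ is $O(|\eta|^{-p})$, and its diagonal entries
are $\pm d/n=O(\hbar|\eta|^{-p})$. Thus, for an absolute integer $q\ge1$,
\begin{equation}\label{eq:dY}
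\hbar^2(\partial_\zeta{\bf Y}){\bf Y}^{-1}
=\hbar^2(\partial_\zeta{\bf N}){\bf N}^{-1}
+\hbar^2(\partial_\zeta\Sigma)\,{\bf N}\sigma_1{\bf N}^{-1}
=O^\sharp(|\eta|^{-q}).
\end{equation}

To align the eigenvalues of (\ref{eq:schr}) with the nodes, we use the
classical Bohr-Sommerfeld rule to all orders, in the form valid down to the
bottom of a well. It is due to Helffer and Robert \cite{HR}; see also
\cite{CdV,VN}.

\begin{proposition}[Bohr-Sommerfeld rule]\label{prop:BS}
Let $V\in C_0^\infty(\mathbb R)$ be real and let $\min V<E_*<0$. Suppose that
$\{V\le E_*\}$ is an interval containing exactly one critical point, a
nondegenerate minimum. Put $I(E):=\pi^{-1}\int(E-V)_+^{1/2}dx$ and
$I_k:=\hbar(k+\frac12)$. There are real functions
$e_j\in C^\infty[0,I(E_*)]$ such that, for every $K$, the eigenvalues
$E_0<E_1<\cdots$ of $-\hbar^2\partial_x^2+V$ satisfy
\[
E_k=I^{-1}(I_k)+\sum_{j=2}^K\hbar^je_j(I_k)+O(\hbar^{K+1})
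\]
uniformly for $I_k\le I(E_*)$.
\end{proposition}

Apply this with $V=-A^2$, $E_*=-\delta^2/9$, and $K=q+4$. Then
$I^{-1}(I_k)=-\kappa_k^2$. Extend the functions $e_j(\Phi(\xi)/\pi)$ smoothly
past $A_0$. The nodes in $[\delta/2,A_0]$ are at least $c\hbar$ apart. So we
can choose numbers $a_k=O(\hbar^{K+1})$ such that the positive function
$\varphi$ given by
\[
\varphi(\xi)^2:=\xi^2-\sum_{j=2}^K\hbar^je_j(\Phi(\xi)/\pi)
+\sum_{\kappa_k\ge\delta/2}a_k\,\chi\Big(\frac{\xi-\kappa_k}{c\hbar}\Big)
\]
satisfies $\varphi(\kappa_k)=\sqrt{-E_k}$ for all $\kappa_k\ge\delta/2$.
Moreover $\varphi(\xi)-\xi=O(\hbar^2)$ in $C^{q+3}[\delta/2,A_0+3]$. Extend
$\varphi$ to $\mathcal V$ by
$\varphi(z):=\sum_{j\le q}\varphi^{(j)}(\xi)(i\eta)^j/j!$. This is a $C^3$
function with
\begin{equation}\label{eq:phi}
\varphi=z+O(\hbar^2),\qquad\Im\varphi=\eta(1+O(\hbar^2)),\qquad
\db\varphi=O(\hbar^2|\eta|^q).
\end{equation}
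The model on $\mathcal V$ is
\[
\Z_{\rm edge}(z):=(z+A(x))^{-\sigma_3/2}\,{\bf Y}(\varphi(z))\,\mu(z)^{-\sigma_3/2}.
\]

\begin{proposition}\label{prop:edge}
The matrix $\Z_{\rm edge}$ extends across the real axis to a locally
Lipschitz function on $\mathcal V$ with determinant one, and
\[
\W[\Z_{\rm edge}]=O^\sharp(1),\qquad
\Z_{\rm edge}\Z_{\rm out}^{-1}=\I+O^\sharp\big(\exp(C|\eta|^{-p})\big).
\]
\end{proposition}
{\em Proof:} The $k$th eigenfunction has parity $(-1)^k$. So the Weyl
function $w(0,\zeta)$ has simple zeros at $\sqrt{-E_k}$ for even $k$, simple
poles there for odd $k$, and no other zeros or poles in $\Re\zeta>0$. It is
positive for $\zeta>\sqrt{-E_0}$. The function $\varphi$ is increasing on the
real axis and satisfies the Cauchy-Riemann equations there. Hence
$(\varphi(z)-\varphi(\kappa_k))/(z-\kappa_k)$ is Lipschitz and nonzero near
$\kappa_k$. It follows that $w(0,\varphi(z))/\mu(z)$ is locally Lipschitz and
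nonvanishing on $\mathcal V$, and positive on the real axis. Off the axis its
argument lies in $(-\pi,\pi)$, because numerator and denominator lie in the
same half-plane. The first formula in (\ref{eq:Y}) now gives the regularity.

The bound on $\W[\Z_{\rm edge}]$ follows from the chain rule, (\ref{eq:dY}),
and (\ref{eq:phi}).

Finally, since $b^2=R/(z+A(x))$,
\[
\Z_{\rm edge}\Z_{\rm out}^{-1}
=b^{\sigma_3}\big(R^{-\sigma_3/2}{\bf N}\big)e^{(\Sigma-S)\sigma_1}b^{-\sigma_3}.
\]
Here ${\bf N}$ and $\Sigma$ are evaluated at $\varphi(z)$, and the other
functions at $z$. Lemma~\ref{lem:weyl} and (\ref{eq:phi}) give
$R^{-\sigma_3/2}{\bf N}=\I+O^\sharp(|\eta|^{-p})$ and
$\Sigma-S=O(\hbar|\eta|^{-p})$. Expanding the exponential into its $\cosh$
and $\sinh$ parts gives
$e^{(\Sigma-S)\sigma_1}=\I+O^\sharp(\exp(C|\eta|^{-p}))$. Conjugation by
$b^{\sigma_3}$ costs only a power of $|\eta|$. $\Box$

\section{The Global Model and its Error}
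\subsection{Joining the models.}
On the open set
$\mathcal U:=\mathbb C\setminus\{4\delta\le|\xi|\le A_0,\ |\eta|\le\frac12\}$,
let $\Z_*$ equal $\Z_{\rm band}$ for $|\xi|<4\delta$ and $\Z_{\rm out}$
otherwise. The two definitions agree where they meet, because $\tilde L=0$
there. The estimates obtained so far for the mismatch between $\Z_*$ and
$\Z_{\rm edge}$ deteriorate at the real axis. A Phragm\'en-Lindel\"of
argument removes this loss.

\begin{lemma}\label{lem:glue}
On each fixed compact subset of $\mathcal U\cap\mathcal V$ we have
${\bf J}:=\Z_{\rm edge}\Z_*^{-1}=\I+O^\sharp(1)$.
\end{lemma}
{\em Proof:} By Propositions~\ref{prop:band} and~\ref{prop:edge}, ${\bf J}$
is continuous, and
\[
{\bf J}=\I+O^\sharp\big(\exp(C_2|\eta|^{-p})\big),\qquad
\db{\bf J}=\W_1{\bf J}-{\bf J}\W_2,\qquad\W_1,\W_2=O^\sharp(1).
\]
So only neighborhoods of real points need attention. Center at such a point a
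small closed rhombus $\Delta\subset\mathcal U\cap\mathcal V$, with real
vertices $\xi_-<\xi_+$ and half-angle $\pi/(3p)$ at each of them. Put
\[
\phi(z):=\exp\big(-B(z-\xi_-)^{-p}-B(\xi_+-z)^{-p}\big).
\]
In $\Delta$, the real part of each of the two powers is at least half its
modulus. On $\partial\Delta$, $|\eta|$ is a fixed multiple of
$\min|z-\xi_\pm|$. So for a large fixed $B$, we have $|\phi|\le1$ in $\Delta$
and $|\phi|\exp(C_2|\eta|^{-p})\le1$ on $\partial\Delta$. The matrix
${\bf K}:=\phi({\bf J}-\I)$ is therefore continuous on $\Delta$, is
$O^\sharp(1)$ on $\partial\Delta$, and satisfies
\[
\db{\bf K}=\W_1{\bf K}-{\bf K}\W_2+\phi(\W_1-\W_2).
\]
Subtracting a Cauchy transform and using the maximum principle gives, for
each entry,
\[
\sup_\Delta|K_{ij}|\le\sup_{\partial\Delta}|K_{ij}|
+C\|\db K_{ij}\|_{L^\infty(\Delta)} .
\]
First this yields $\sup|{\bf K}|\le C\hbar+C\hbar\sup|{\bf K}|$, so
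${\bf K}=O(\hbar)$. Then the diagonal entries of $\db{\bf K}$ are
$O(\hbar^2)$, and hence so are those of ${\bf K}$. Since $|\phi|$ is bounded
below near the center of $\Delta$, the lemma follows. $\Box$

\medskip
Let $\chi_1$ be a smooth cutoff equal to $1$ on
$[3\delta,A_0+1]\times[-1,1]$ and supported in
$(2\delta,A_0+2)\times(-2,2)$. Define
\[
\tilde\Z:=\chi_1\Z_{\rm edge}+(1-\chi_1)\Z_*\quad(\xi\ge0),\qquad
\tilde\Z(z):=\sigma_2\tilde\Z(-z)\sigma_2\quad(\xi<0).
\]
Since $\Z_{\rm band}$ has the same symmetry, $\tilde\Z=\Z_{\rm band}$
throughout $|\xi|<2\delta$. Where $0<\chi_1<1$ we have
$\tilde\Z=(\I+\chi_1({\bf J}-\I))\Z_*$ and
\[
\W[\tilde\Z]=\big[(\db\chi_1)({\bf J}-\I)+\chi_1\W_1{\bf J}+(1-\chi_1)\W_2\big]
\big(\I+\chi_1({\bf J}-\I)\big)^{-1}.
\]
Thus $\tilde\Z$ is invertible, lies in $W^{1,3}_{\rm loc}(\mathbb C)$, and
equals $\Z_{\rm out}$ outside a fixed compact set. Moreover
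\begin{equation}\label{eq:Wtilde}
\W[\tilde\Z]=-\tfrac12u\Q\quad(|\xi|<2\delta),\qquad
\W[\tilde\Z]=O^\sharp(1)\quad(|\xi|\ge2\delta).
\end{equation}

The term $u\Q$ need not be small. However, it is concentrated at distances of
order $\epsilon$ from the origin, where $\Q$ is nearly constant, and a
constant $\Q$ can be removed explicitly. Put
\[
g(z):=\frac1\pi\iint_{|\Re s|<2\delta}\frac{u(s)}{z-s}\,d^2s
=\frac{g_1}z+O(z^{-2}),\qquad\hat\Z:=e^{g\Q_0/2}\tilde\Z .
\]
The number $g_1$ does not depend on $x$. By Lemma~\ref{lem:u},
\begin{equation}\label{eq:g}
|g(z)|\le\frac{C\epsilon}{\epsilon+|z|},\qquad|g_1|\le C\epsilon .
\end{equation}

\subsection{The error matrix.}
Let $\W:=\W[\hat\Z]$, which is supported in a fixed compact set. For
$|\xi|<2\delta$,
\[
\W=\tfrac12u\,e^{g\Q_0/2}(\Q_0-\Q)e^{-g\Q_0/2}.
\]
By (\ref{eq:Q}), (\ref{eq:g}), Lemma~\ref{lem:u}, and $\hbar\le\epsilon$, this
gives
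\begin{equation}\label{eq:Win}
|\W(z)|\le C\,\frac\epsilon\hbar\,(1+|z/\epsilon|)^2\,\Theta(z/\epsilon)
\qquad(|\xi|<2\delta).
\end{equation}
The function $(1+|s|)^2\Theta(s)$ belongs to $L^1\cap L^3$. For
$|\xi|\ge2\delta$, the matrix $\W$ is obtained from $\W[\tilde\Z]$ by
conjugation with $\I+O(\epsilon)$. So (\ref{eq:Wtilde}) gives
\begin{equation}\label{eq:Wout}
\W=O(\hbar),\qquad\tr(\sigma_3\W)=O(\hbar\epsilon)\qquad(|\xi|\ge2\delta).
\end{equation}

\medskip\noindent
{\em Proof of Theorem~\ref{thm:main}:} It suffices to treat large $N$. Let
${\bf E}:=\Z\hat\Z^{-1}$. This matrix is continuous, and
$\db{\bf E}=-{\bf E}\W$ because $\Z$ is entire. By
Proposition~\ref{prop:Z} and (\ref{eq:outinf}), it has the expansion
$\I+{\bf E}_1/z+O(z^{-2})$ at infinity. The Cauchy-Pompeiu formula gives
\[
{\bf E}(z)=\I-\frac1\pi\iint\frac{{\bf E}(s)\W(s)}{z-s}\,d^2s,\qquad
{\bf E}_1=-\frac1\pi\iint{\bf E}\W\,d^2s .
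\]
By (\ref{eq:Win}) and (\ref{eq:Wout}),
\[
\sup_z\iint\frac{|\W(s)|}{|z-s|}\,d^2s\le C(\epsilon^2/\hbar+\hbar)
\le C\epsilon^2/\hbar\to0 .
\]
Since ${\bf E}$ is bounded, it follows that
$\|{\bf E}-\I\|_\infty\le C\epsilon^2/\hbar$.

We now estimate $\tr(\sigma_3{\bf E}_1)$. The strip $|\xi|<2\delta$
contributes $O(\epsilon^3/\hbar)$ by (\ref{eq:Win}). Outside the strip,
\[
\tr(\sigma_3{\bf E}\W)=\tr(\sigma_3\W)+O(\hbar\|{\bf E}-\I\|_\infty)
=O(\epsilon^2)=O(\epsilon^3/\hbar).
\]
Therefore $\tr(\sigma_3{\bf E}_1)=O(\epsilon^3/\hbar)$. Comparing expansions
at infinity gives $\Z_1={\bf E}_1+\frac12g_1\Q_0+\Z_{{\rm out},1}$. By
Proposition~\ref{prop:Z}, (\ref{eq:outinf}), and (\ref{eq:Q}),
\[
\psi_N(x)=A(x)-g_1\cos\Big(\frac2\hbar\int_0^xA\,dy\Big)+O(\epsilon^3/\hbar).
\]
Setting $x=0$ and using Proposition~\ref{prop:Z} again, we find
$g_1=-\omega_N+O(\epsilon^3/\hbar)$. Since
$\epsilon^3/\hbar=\hbar^{3/\alpha-1}$, this proves (\ref{eq:main}). The bound
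$\omega_N=O(\epsilon)$ follows from (\ref{eq:g}). $\Box$

\section{Sharp Rates and Uniform Convergence}
We now prove Theorem~\ref{thm:rates}. Let $\xi=f(m)$ be the inverse of
$m=\int_0^\xi\rho$, defined for $0\le m\le M:=N\hbar=\Phi(0)/\pi$. Then
$f''=-\rho'/\rho^3$. Let $\tau(s):=\int_0^s\sgn\cos(\pi s')\,ds'$. This
triangular wave vanishes at the integers. Its periodic primitive $\tau_1$ of
mean zero satisfies $\tau_1(k)=-(-1)^k/8$ for integers $k$. From the
definition of $\omega_N$ and an integration by parts,
\begin{equation}\label{eq:omega}
\omega_N=-\int_0^{A_0}\sgn\cos(\Phi(\xi)/\hbar)\,d\xi
=(-1)^N\hbar\int_0^M\tau(m/\hbar)f''(m)\,dm .
\end{equation}
This is valid whenever $mf'(m)\to0$ as $m\to0$ and $mf''$ is integrable, as
in both cases below.

\subsection{Smooth densities.}
In part (i), $f$ is smooth on $[0,M]$. Two more integrations by parts in
(\ref{eq:omega}) give
$\omega_N=\frac18\hbar^2[(-1)^Nf''(0)-f''(M)]+O(\hbar^3)$, which is
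(\ref{eq:two}). Theorem~\ref{thm:main} applies with $\alpha=1$ and gives the
rate $\hbar^2$.

For sharpness, define $A={\rm sech}\,y$, where $x=y+\tanh y$. This function
is real-analytic, satisfies (A1), and decays exponentially. Its density is
\[
\rho(\xi)=\frac\xi\pi\int_{{\rm sech}\,y>\xi}
\frac{(1+{\rm sech}^2y)\,dy}{\sqrt{{\rm sech}^2y-\xi^2}}=1+\xi .
\]
Hence $\psi_N(0)-A(0)=\frac18\big(\frac18-(-1)^N\big)\hbar^2+O(\hbar^3)$.
$\Box$

\subsection{The Gaussian.}
Here $\hbar=1/(N\sqrt\pi)$ and $\ell(a)=\frac12(\log(1/a))^{-1/2}$. By
Lemma~\ref{lem:tails}, Theorem~\ref{thm:main} applies with any
$\alpha\in(1,2)$. It remains to find the asymptotics of $\omega_N$.

Differentiate (\ref{eq:mellin}) as in the proof of Lemma~\ref{lem:tails}. The
range $s>\xi^{-1/2}$ contributes $O(\xi^{1/2})$, and dominated convergence
applies on the rest. With $l:=\log(1/\xi)$, we obtain
\[
\rho\sim\tfrac12l^{-1/2},\qquad\xi\rho'\sim\tfrac14l^{-3/2},\qquad
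\xi^2\rho''=O(l^{-3/2}).
\]
Thus $m\sim\xi\rho$, and as $m\to0$,
\[
f''(m)\sim-\frac1{m\sqrt{\log(1/m)}},\qquad
f'''(m)=O\Big(\frac1{m^2\sqrt{\log(1/m)}}\Big).
\]
Fix $B>1$. By dominated convergence, the range $m\le B\hbar$ contributes
\[
-(\log(1/\hbar))^{-1/2}\Big(\int_0^B\tau(s)\frac{ds}s+o(1)\Big)
\]
to the last integral in (\ref{eq:omega}). After an integration by parts, the
range $m\ge B\hbar$ contributes at most
$CB^{-1}(\log(1/\hbar))^{-1/2}+C\hbar$. Now let $\hbar\to0$ and then
$B\to\infty$. The Fourier series
\[
\tau(s)=\frac4{\pi^2}\sum_{j\ge0}\frac{(-1)^j\sin((2j+1)\pi s)}{(2j+1)^2}
\]
gives $\int_0^\infty\tau(s)\,ds/s=2G/\pi$. Therefore
\begin{equation}\label{eq:gauss}
\omega_N\sim(-1)^{N-1}\frac{2G}\pi\frac\hbar{\sqrt{\log(1/\hbar)}},
\end{equation}
which proves part (ii). $\Box$

\subsection{Large $|x|$.}
For part (iii) we interpret the poles in terms of discrete orthogonal
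polynomials, as in \cite{M,BKMM}. For real polynomials set
\[
\langle p_1,p_2\rangle:=\sum_j\frac{t_j\,p_1(z_j)p_2(z_j)}{|D'(z_j)|},\qquad
t_j:=e^{-2z_jx/\hbar}.
\]
The sign of $D'(z_j)$ is $(-1)^j$. So by (\ref{eq:node}) and Lagrange
interpolation, $\langle P_{i2},p_1\rangle$ is minus the coefficient of
$z^{2N-1}$ in $P_{i1}p_1$, whenever this product has degree less than $2N$.
By (\ref{eq:recover}), $P_{12}$ and $P_{21}$ both begin with
$-\frac12\psi_Nz^{N-1}$. Consequently $P_{22}$ is the monic orthogonal
polynomial of degree $N$, and
\[
\langle P_{22},P_{22}\rangle=\langle P_{12},P_{12}\rangle=\tfrac12\psi_N,\qquad
\langle P_{22},zP_{12}\rangle=-\tfrac14\psi_N^2 .
\]
The extremal property of orthogonal polynomials and Cauchy-Schwarz give
\begin{equation}\label{eq:min}
0<\tfrac12\psi_N=\min\{\langle P,P\rangle:P\text{ monic of degree }N\}\le\kappa_0 .
\end{equation}
In particular $\psi_N$ is even. The same argument bounds the minimum by the
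largest node for any symmetric set of nonzero nodes and any $t_j>0$ whose
values at opposite nodes are reciprocal. Indeed, such data correspond to
Riemann-Hilbert Problem~\ref{rhp} with other positive constants $c_k$.

Fix a small $a>0$. In (\ref{eq:min}), use the trial polynomial
$P=P^\flat\prod_{\kappa_k>a}(z+\kappa_k)$, with $P^\flat$ monic. On the nodes
in $[-a,a]$, the sum is of the type just described, for this smaller set of
nodes and with factors
\[
t_j\prod_{\kappa_k>a}\frac{\kappa_k+z_j}{\kappa_k-z_j}
\]
in place of $t_j$. Let $P^\flat$ be the minimizer for that sum. These nodes
then contribute at most $a$, and the zeros of $P^\flat$ lie in $[-a,a]$. The
nodes below $-a$ contribute nothing.

At a node $z_j>a$ we have $|P(z_j)|\le(2A_0)^N$. Also
$|D'(z_j)|\ge e^{-C_aN}$, by Stirling's formula and the fact that the nodes
in $[a/2,A_0]$ are at least $c_a\hbar$ apart. So for $x\ge0$ these nodes
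contribute at most $e^{C_a'N-2ax/\hbar}$. Since $N\hbar$ is constant, there
is an $X_a$ such that $0<\psi_N(x)\le3a$ for $|x|\ge X_a$ and large $N$.
Increase $X_a$ so that $A(X_a)\le a$, and apply Theorem~\ref{thm:main} on
$[-X_a,X_a]$. As $a$ is arbitrary, part (iii) follows. $\Box$

\section{Discussion}
Up to the remainder in (\ref{eq:main}), the error of the SSE is governed by
the single number $\omega_N$. By (\ref{eq:omega}), this number measures how
unevenly the WKB eigenvalues are spaced. For the Gaussian, the unevenness
near the origin produces a ripple with local wavenumber $2A(x)/\hbar$ and
asymptotically constant amplitude on compact sets. Lee and Lyng \cite{LL}
imitated the computed error by the function
$0.3\,\hbar\cos(x/(0.54\hbar))e^{-x^2}$. For comparison, the right-hand side
of (\ref{eq:gauss}) is about $0.32\,\hbar$ at $N=15$, and the phase of the
ripple is approximately $x/(0.5\hbar)$ near $x=0$.

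Several questions are not settled here. The rate in (\ref{eq:main}) is local
in $x$, and on the whole line we have proved convergence without a rate.
Evenness is used both in the reduction to $\Z$ and in the construction of
$\Z_{\rm edge}$. At $\alpha=2$, which corresponds to the potentials of
\cite{BJM}, the ratio $\epsilon^2/\hbar$ is no longer small, so the problem
at the origin cannot be removed by a scalar Cauchy transform. Finally, the
results concern $t=0$ only. Because of modulational instability, an initial
error of order $\hbar^2$ does not by itself control the difference between
the SSE and the true solution at positive times.

\end{document}
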